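# A short proof that the fragile commons has a unique equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hota, Garg and Sundaram proved that a common-pool resource game with random failure and heterogeneous prospect-theoretic players has exactly one pure Nash equilibrium. We give a self-contained one-page proof under weaker hypotheses. Each player's effective rate of return is a product of two concave functions, and this reduces the theorem to the fact that a continuous, strictly increasing function that changes sign has exactly one zero. The same factorization gives their bounds on over-investment in a few lines.

## 1. The theorem

Players $i=1,\dots,n$ choose investments $x_i\in[0,1]$. If the total is $t=\sum_j x_j$, the resource fails with probability $p(t)$, and it fails for certain when $t\ge1$. Player $i$ receives the payoff $x_i^{\alpha_i}f_i(t)$, where

$$
f_i(t)=r_i(t)\bigl(1-p(t)\bigr)-k_i\,p(t)\quad(0\le t\le1),\qquad f_i(t)=-k_i\quad(t\ge1).
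$$

This is the *Fragile CPR game* of Hota, Garg and Sundaram [1]. Our $r_i$ is their $\bar r_i$, and $f_i$ is their *effective rate of return*.

A *best response* to the others' total $y$ is a maximizer of $x^{\alpha_i}f_i(x+y)$ over $x\in[0,1]$. As stipulated in [1, Section 3], if the maximum is zero then only $x=0$ counts as a best response. An *equilibrium* is a profile in which every player uses a best response.

**Theorem 1.** *Suppose that, for every $i$:*

- *$\alpha_i>0$ and $k_i\ge0$;*
- *$p:[0,1]\to[0,1]$ is continuous and convex, with $p(1)=1$;*
- *$r_i:[0,1]\to(0,\infty)$ is continuous and concave;*
- *$p$ and $r_i$ are continuously differentiable on $[0,1)$.*

*Then the game has exactly one equilibrium.*

This contains the main theorem of [1] (Theorem 3.5; we follow the arXiv numbering). That theorem also assumes that $\alpha_i\le1$, that $r_i$ is monotone, that $p$ is strictly increasing, and that $p$ and $r_i$ are twice continuously differentiable. Continuity of $p$ at $1$ is used tacitly in [1], and Section 4 shows that it cannot be dropped.

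## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [1] rests on four lemmas:

1. Positive best responses lead to totals in a certain interval.
2. Best responses are unique, by a computation of the second derivative of the payoff.
3. Best responses are continuous, by Berge's maximum theorem.
4. The function $-\alpha_if_i/f_i'$ decreases on that interval, by determining the sign of $(f_i')^2-f_if_i''$.

The first, second and fourth lemmas are each proved twice, for decreasing and for increasing $r_i$. Existence then follows from Brouwer's theorem, and uniqueness from a separate comparison of the supports of two equilibria. A second existence proof in [1] uses the same lemmas together with the potential function of [4].

Hota and Sundaram [2] follow the Brouwer route for a version with taxes. Pelekis et al. [3] treat several resources, with one resource as a special case. They assume that the effective rates of return are decreasing and concave, which excludes games covered by [1], and they invoke a general existence theorem for constrained games. I know of no proof of the full theorem simpler than the one in [1].

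**Borrowed ideas.** Writing each action as a function of the total and solving one scalar equation is the method of Selten [5] and of Szidarovszky and Yakowitz [6]. Cornes and Hartley [7] develop it for general aggregative games. Log-concavity of inverse demand is a familiar hypothesis in Cournot theory; see Amir [8]. The function $-\alpha_if_i/f_i'$ and the scalar equation appear in [1], where the equation serves as a necessary condition for equilibrium.

**What is new.** The new ingredient, to my knowledge, is the factorization (1) below. It shows without any differentiation that $f_i$ is log-concave where it is positive. A truncation of $-\alpha_if_i/f_i'$ then characterizes all best responses, zero or positive, by a single equation. As a result:

- existence and uniqueness are proved together, from the intermediate value theorem;
- Berge's theorem, Brouwer's theorem and potential functions are not used;
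- no second derivative is computed;
- increasing and decreasing returns are not treated separately, and monotonicity is not needed at all.

The proof uses only elementary one-variable calculus and none of the results cited above.

## 3. Proof of Theorem 1

In Steps 1 and 2 we fix a player and drop the index $i$.

**Step 1. A factorization and a function $g$.** On $[0,1]$,

$$
\boxed{\,f=(r+k)(q-p),\qquad q=\frac{r}{r+k}.\,}\tag{1}
$$

The first factor is positive and concave. The second is concave because $p$ is convex, $r$ is concave, and $s\mapsto s/(s+k)$ is concave and nondecreasing for $s>0$. Hence

$$J=\{t\ge0: f(t)>0\}\subseteq[0,1)$$

is an interval, open in $[0,\infty)$, and $\log f=\log(r+k)+\log(q-p)$ is concave on $J$. So $h=-(\log f)'$ is continuous and nondecreasing on $J$. For $t\ge0$ define

$$
g(t)=\begin{cases}
1 & \text{if $t$ lies to the left of $J$},\\[2pt]
\alpha/\max\{\alpha,h(t)\} & \text{if } t\in J,\\[2pt]
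0 & \text{if $t$ lies to the right of $J$},
\end{cases}
$$

with $g\equiv0$ if $J$ is empty. Then $g$ is nonincreasing and vanishes on $[1,\infty)$.

The function $g$ is also continuous. Only an endpoint of $J$ that does not belong to $J$ needs checking. As $t\in J$ approaches such a point, $\log f(t)\to-\infty$, so $h$ is unbounded there. Being nondecreasing, $h$ tends to $-\infty$ at a left endpoint and to $+\infty$ at a right endpoint. Thus $g$ tends to $1$ and to $0$ respectively, as required.

**Step 2. For all $x\in[0,1]$ and $y\ge0$,**

$$
x\text{ is a best response to }y\iff x=g(x+y).\tag{2}
$$

The payoff $x^\alpha f(x+y)$ is positive exactly on the open interval

$$D=\{x>0:x+y\in J\}\subseteq(0,1).$$

If $D$ is empty, then the maximum payoff is zero and $g$ vanishes on $[y,\infty)$. Both sides of (2) then say that $x=0$.

If $D$ is nonempty, each side of (2) forces $x\in D$. The left side does so because a positive payoff is available. On the right side, $g(y)>0$ excludes $x=0$ and $g(1+y)=0$ excludes $x=1$, while $g$ takes values in $(0,1)$ only on $J$.

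On $D$, the logarithm of the payoff is $\alpha\log x+\log f(x+y)$. This is concave, so its maximizers are exactly its critical points, the solutions of

$$
h(x+y)=\alpha/x.\tag{3}
$$

Since $\alpha/x>\alpha$ on $D$, equation (3) is equivalent to $x=g(x+y)$. This proves (2).

**Step 3. One equation.** By (2), a profile with total $t$ is an equilibrium if and only if $x_i=g_i(t)$ for every $i$. Equilibria therefore correspond bijectively to the zeros in $[0,\infty)$ of

$$
\Phi(t)=t-\sum_{i=1}^n g_i(t).
$$

By Step 1, $\Phi$ is continuous and strictly increasing, with $\Phi(0)\le0$ and $\Phi(1)=1$. So it has exactly one zero, and that zero lies in $[0,1)$. $\qquad\blacksquare$

## 4. Remarks on the hypotheses

**The payoffs need not be quasi-concave.** The data $\alpha=1$, $k=2$, $r(t)=1+14t$ and $p(t)=(1+t)/2$ are allowed in [1], and they give $f(0)=-\tfrac12$ and $f(\tfrac12)=\tfrac12$. Against $y=0$, the payoff starts at zero, turns negative and later becomes positive. General theorems that assume quasi-concave payoffs therefore do not apply directly. The first line in the definition of $g$ handles such games.

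**Continuity of $p$ at $1$ is needed.** Take $\alpha_i=k_i=1$ and $r_i\equiv1$, with $p(t)=t/4$ for $t<1$ and $p(1)=1$. At a total $t<1$, each marginal payoff $1-t/2-x_i/2$ is positive. At a total $t\ge1$, anyone who invests has a negative payoff. So there is no equilibrium.

**The tie-breaking rule of [1] is needed.** Without it, if $n\ge2$ and every $k_i=0$, the profile $(1,\dots,1)$ would be a second equilibrium.

## 5. Competition and heterogeneity

The proof of Theorem 1 is complete. This section shows that the same framework also gives the principal comparative results of [1], again without its lemmas. The hypotheses of Theorem 1 remain in force.

### Competition

Let the players be identical, with $J\ne\emptyset$. Put $b=\sup J$, which is the $\bar y$ of [1]. Let $T_n$ be the equilibrium total with $n$ players, so that $T_1$ is the optimal investment of a sole user.

**Proposition 2.** *The sequence $T_n$ is strictly increasing, and*

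$$
1<\frac{b}{T_n}<1+\frac{2}{n\alpha}.
$$

*In particular $T_n\to b$. If $r$ is nondecreasing, then*

$$
\frac{b}{T_n}\le1+\frac1{n\alpha}
\qquad\text{and}\qquad
p(b)\le p(T_n)+\frac{T_n\,p'(T_n)}{n\alpha}.
$$

*Proof.* We have $T_n=ng(T_n)$, and $T_n>0$ because $g(0)>0$. If $T_{n+1}\le T_n$, then $T_{n+1}=(n+1)g(T_{n+1})>ng(T_n)=T_n$, a contradiction.

By Step 2, $T_n\in J$, so $\delta=b-T_n>0$. Put $s=T_n/(n\alpha)$, and let $a=r+k$ and $c=q-p$ be the factors in (1). Functions written without an argument are evaluated at $T_n$. Equation (3) reads

$$
\frac1s=-\frac{a'}a-\frac{c'}c .
$$

Concavity gives $0<a(b)\le a+\delta a'$ and $0=c(b)\le c+\delta c'$. Hence $-a'/a<1/\delta$ and $-c'/c\le1/\delta$. Adding these gives $\delta<2s$, which is the first upper bound.

If $r$ is nondecreasing, then $a'\ge0$, so $1/s\le-c'/c\le1/\delta$. Thus $\delta\le s$ and $c+sc'\le0$. Since $q$ is concave and nondecreasing,

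$$
p(b)=q(b)\le q+\delta q'\le q+sq'\le p+sp'.\qquad\blacksquare
$$

When $p$ is strictly increasing, put $\zeta=\sup_{0<t<1}tp'(t)/p(t)$. For nondecreasing $r$, the last inequality gives

$$\frac{p(b)}{p(T_n)}\le1+\frac{\zeta}{n\alpha}.$$

The case $n=1$ of these bounds is Theorems 4.4 and 4.10 of [1], which are proved there by passing to an auxiliary game with affine returns. General $n$ gives Proposition 4.2 of [1], now with a rate of convergence.

### Heterogeneity

The next result is Theorem 5.2 of [1]. The idea of applying Jensen's inequality in $k$ is taken from there.

**Proposition 3.** *Suppose that the players share $\alpha$ and $r$, and that $p$ is nondecreasing. Replacing every $k_i$ by the mean $\bar k$ does not increase the equilibrium total, and so does not increase the failure probability.*

*Proof.* Index $f$, $h$ and $g$ by the value of $k$. Let $T$ be the original equilibrium total and let $\kappa=\min_i k_i$. If $T=0$, then $g_\kappa(0)=0$. Hence $f_{\bar k}\le f_\kappa\le0$ everywhere, and the new total is also $0$.

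Suppose that $T>0$. Some player $i$ invests, so $f_\kappa(T)\ge f_{k_i}(T)>0$. A player with index $\kappa$ therefore invests as well, and (3) gives $h_\kappa(T)>0$. As $h_\kappa$ is nondecreasing, we obtain $f_\kappa'(T)<0$ and $f_\kappa\le f_\kappa(T)$ on $[T,1]$. Both properties pass to $f_k=f_\kappa-(k-\kappa)p$ for $k\ge\kappa$. For these $k$ it follows that

$$
g_k(T)=\min\{1,G(k)\},\qquad G(k)=\max\{f_k(T),0\}\cdot\frac{\alpha}{-f_k'(T)}.
$$

Both factors of $G$ are nonnegative, nonincreasing and convex in $k$, so $G$ is convex. Also $g_{k_i}(T)\le T<1$, so $g_{k_i}(T)=G(k_i)$. Therefore

$$
n\,g_{\bar k}(T)\le nG(\bar k)\le\sum_i G(k_i)=T.
$$

The strictly increasing function $t-ng_{\bar k}(t)$ is thus nonnegative at $T$, and its zero is at most $T$. $\qquad\blacksquare$
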